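# Sharp conditions for the summability of Lindstedt series

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Hyperbolic resonant tori of quasi-integrable systems have a formal expansion in the strength of the perturbation. Costin, Gallavotti, Gentile and Giuliani proved it Borel summable for two frequencies of constant type. We show that this condition is also necessary if all analytic perturbations are allowed. For trigonometric polynomials the exact condition is weaker by one logarithm. For every Diophantine vector the torus is independent of the construction, and the series diverges generically. With two or three Diophantine frequencies the series still determines its sum, even when its Borel transform diverges. With four or more this fails, at least for complex perturbations.*

## 1. Introduction

A maximal Diophantine torus of a non-degenerate analytic integrable system survives a perturbation of size $\varepsilon$, and its expansion in $\varepsilon$, the Lindstedt series, converges. A resonant torus behaves differently. It is foliated by tori of lower dimension, and typically only a few of these survive. Their Lindstedt series is expected to diverge, so they are constructed by resummation [GG1], [GG2] or by Newton's method [JLZ]. One must then ask whether the result depends on the construction, and whether the series alone determines it.

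For hyperbolic tori, Costin, Gallavotti, Gentile and Giuliani [CGGG] answered both questions by proving Borel summability, in the case of two frequencies with Diophantine exponent $1$. They left the other Diophantine vectors as an open problem, which we take up here. Informally, *Borel summability is exceptional*, and we find exactly when it holds. The two properties it was meant to secure hold far more widely. The torus never depends on the construction, and *with at most three frequencies its series always determines it*.

**1.1. The model.** Consider
$$H=\tfrac12 I^2+\varepsilon f(\alpha,\beta),\qquad \varepsilon=\eta^2,\qquad (\alpha,\beta)\in\mathbb T^r\times\mathbb T^s,\quad r\ge2,\ s\ge1,$$
with actions $I\in\mathbb R^{r+s}$. Fix $\omega\in\mathbb R^r$ and put
$$x_\nu=\omega\cdot\nu,\qquad |\nu|=\sum_i|\nu_i|,\qquad \Omega(n)=\max_{0<|\nu|\le n}|x_\nu|^{-1}.$$
Throughout, $\omega$ is Diophantine: $\Omega(n)\le Cn^\tau$. Dirichlet's theorem gives $\Omega(n)\ge cn^{r-1}$, so $\tau\ge1$.

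Write $f=\sum_\nu f_\nu(\beta)e^{i\nu\cdot\alpha}$. We call $f$ *admissible* if it is analytic for $\alpha\in\mathbb T^r$ and $\beta$ near $0$, if $\partial f_0(0)=0$, and if $M=-\partial^2f_0(0)$ is real and positive definite. We allow $f$ to take complex values.

A torus with rotation vector $\omega$ is described by a function $h=(a,b)$ of $\psi\in\mathbb T^r$ satisfying
$$E(h):=D^2h+\varepsilon\,\partial f(\psi+a,b)=0,\qquad \langle a\rangle=0. \tag{1.1}$$
Here $D=\omega\cdot\partial_\psi$, and $\langle\cdot\rangle$ is the average over $\psi$. The Lindstedt series is the formal solution $\sum_{k\ge1}h_k(\psi)\varepsilon^k$. Let $\mathcal D=\{\eta:\operatorname{Re}\eta^{-1}>\rho\}$. The following is known.

**Proposition 1** [GG1], [GG2], [CGGG]. *For real admissible $f$ and large $\rho$, (1.1) has a solution holomorphic in $\eta\in\mathcal D$ whose Taylor series at $0$ is the Lindstedt series, and $|h_k|\le C^k(2k)!^\tau$. If $r=2$ and $\tau=1$, this solution is Borel summable in $\eta$.*

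**Remarks.**
(1) Proposition 1 is not used below.
(2) Gevrey upper bounds for related maps are proved in [BL], where divergence for trigonometric polynomials is stated as an expectation.
(3) For the linear cohomological equation, as a function of its multiplier, sharp Gevrey asymptotics and quasianalyticity are studied in [MS1], [MS2].

**1.2. Borel transforms.** The Borel transform of $\sum_{k\ge1}c_k\eta^k$ is $\sum_{k\ge1}c_kp^{k-1}/(k-1)!$.

**Definition 1.** *A function $\Phi$, holomorphic in $\mathcal D$ and with such an asymptotic series, is Borel summable if the following holds. The Borel transform converges near $0$ and continues analytically to a neighbourhood of $\mathbb R_+$. This continuation $\Phi_B$ grows at most exponentially on $\mathbb R_+$, and $\Phi(\eta)=\int_0^\infty e^{-p/\eta}\Phi_B(p)\,dp$ for small $\eta>0$.*

By Nevanlinna's theorem [So], a function $\Phi$ holomorphic in $\mathcal D$ is Borel summable if
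$$\Big|\Phi(\eta)-\sum_{k<K}c_k\eta^k\Big|\le C^KK!\,|\eta|^K\qquad\text{for all }K\ge1,\ \eta\in\mathcal D.\tag{1.2}$$

**1.3. Main results.** We use the norms
$$\|u\|_{\xi,m}=\sum_\nu(1+|\nu|)^me^{\xi|\nu|}|u_\nu|,\qquad \|u\|_\xi=\|u\|_{\xi,0},$$
with the $\ell^1$ norm on vectors and matrices.

**Proposition 2.** *Let $f$ be admissible. There are $\rho,\kappa,\delta_0,C>0$ such that, for $\eta\in\mathcal D$:*

*(i) Equation (1.1) has exactly one solution with $\|h\|_{0,4\tau}\le\delta_0$. It is holomorphic in $\eta$, and $\|h\|_{2\kappa}\le C|\eta|^2$.*

*(ii) For all $K\ge1$, $\ \|h-\sum_{k<K}h_k\eta^{2k}\|_\kappa\le C^K(2K)!^\tau|\eta|^{2K}$.*

Thus every construction whose result tends to $0$ in $C^m$, $m>4\tau+r$, yields this $h$ for small $\eta$. This includes the resummations of [GG1] and [GG2].

Let $\mathcal X_\xi$ be the Banach space of real functions on $\mathbb T^{r+s}$ with $\partial f_0(0)=0$ and finite norm $\|\cdot\|_\xi$, taken in all $r+s$ angles. Let $\mathcal P_N$ be its subspace of trigonometric polynomials of degree at most $N$ in each angle. In both spaces the admissible $f$ form an open set.

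**Proposition 3.** *Fix $\xi>0$, $N\ge1$ and $\psi\in\mathbb T^r$.*

*(i) If $\Omega(n)=O(n)$, then $h(\psi,\cdot)$ is Borel summable for every admissible $f$. Otherwise its Borel transform has radius of convergence zero for a residual set of admissible $f\in\mathcal X_\xi$.*

*(ii) If $\Omega(n)=O(n\log n)$, then $h(\psi,\cdot)$ is Borel summable for every admissible $f$ that is a trigonometric polynomial in $\alpha$. Otherwise its Borel transform has radius of convergence zero for almost every admissible $f\in\mathcal P_N$.*

*(iii) In all cases, the Lindstedt series at $\psi$ has radius of convergence zero for a residual set of admissible $f\in\mathcal X_\xi$, and for almost every admissible $f\in\mathcal P_N$.*

**Remarks.**
(1) The first sentence of (i) is the theorem of [CGGG]. There (1.2) was left unverified; here it follows from Proposition 2(ii).
(2) The condition in (ii) fails for all $\omega$ if $r\ge3$. By Khinchin's theorem it fails for almost all $\omega$ if $r=2$.
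(3) The vector $\omega=(1,e)$ satisfies the condition in (ii) but not that in (i), since the partial quotients of $e$ are unbounded and grow at most linearly.

Let $\mathcal Q_\omega$ be the algebra of germs at $\eta=0^+$ generated by the convergent power series in $\varepsilon$ and the components of $h(\psi,\cdot)$, as $s$, $\psi$ and the admissible $f$ vary.

**Proposition 4.** *(i) If $r\le3$, then for every Diophantine $\omega$ each element of $\mathcal Q_\omega$ is determined by its Taylor series.*

*(ii) If $r\ge4$, then for almost every $\omega$ there is a complex admissible $f$, with $s=2$, for which one component of $h(0,\eta)$ has zero Taylor series and is positive for small $\eta>0$.*

We compare $h$ with the solutions of the equation truncated to the modes $|\nu|\le n$. These are holomorphic in full discs $|\eta|\le c/\Omega(n)$, which gives the remainder estimates. For Proposition 4(i) we continue them to much larger discs, with holes at the resonances. Roughly $n^{r-1}/y$ modes resonate in $|\eta|<1/y$, and each hole costs about $1/n$ in harmonic measure. So if $r\le3$ we can reach $n\approx y$, which is just enough.

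Section 2 introduces the series and the truncated solutions. Section 3 proves the summability statements, Section 4 the divergence statements, and Section 5 Proposition 4(i). Appendix A1 proves Proposition 2(i), Appendix A2 counts small divisors, and Appendix A3 proves Proposition 4(ii). The letters $C,c$ denote positive constants that may change from line to line.

## 2. Lindstedt series

Write $\tilde u=u-\langle u\rangle$, and let $\Pi_n$ be the projection on the modes $|\nu|\le n$. The norms $\|\cdot\|_{\xi,m}$ are submultiplicative, and for $0<\sigma\le1$
$$\|D^{-1}\tilde u\|_{\xi,m}\le C\|u\|_{\xi,m+\tau},\qquad \|u\|_{\xi-\sigma,m}\le C\sigma^{-m}\|u\|_\xi .$$
Put
$$Q_\xi=1+\sum_\nu e^{(\xi+\kappa)|\nu|}\sup_{|\beta|\le\kappa}|f_\nu(\beta)|,$$
where $\beta$ is complex and $\kappa\le1$ is so small that $Q_{3\kappa}<\infty$.

For $u=(a,b)$ let $\varphi=(\psi+a,b)$ and $T=\partial_\psi\varphi$. Expand $e^{i\nu\cdot a}$ and $f_\nu(b)$ in power series. This shows that $u\mapsto\partial^jf(\varphi)$ is holomorphic on a small ball of the norm $\|\cdot\|_{\xi,m}$, and bounded there by $CQ_\xi$. Neither the radius nor $C$ depends on $\xi$. Integration by parts gives, for every $u$,
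$$\langle T^\top E(u)\rangle=0.\tag{2.1}$$

**Lemma 1.** *Equation (1.1) has a unique formal solution. Each $h_k$ is a finite sum of terms built, by products, averages and $D^{-2}$, from at most $3k-1$ derivatives of $f$ at $(\psi,0)$ and at most as many factors $M^{-1}$. In particular $\|h_k\|_{\xi,m}\le C_{k,m}Q_\xi^{3k-1}$.*

*Proof.* The non-zero modes of (1.1) determine $\tilde h_k$ from the terms $\partial^{p+1}f\,[h_{k_1},\dots,h_{k_p}]$ with $\sum k_i=k-1$. By induction these contain at most $3k-2$ derivatives of $f$.

The equation $\langle\partial_\beta f(\varphi)\rangle=0$ then determines $M\langle b_k\rangle$. It involves one term linear in $\tilde h_k$, and terms with $p\ge2$ and $\sum k_i=k$. Each contains at most $3k-1$ derivatives.

At this point $E=(c_*,0)$ with $c_*$ independent of $\psi$, and (2.1) gives $c_*=0$. ∎

We now eliminate the average of $b$. Let $w=(w_\alpha,w_\beta)$ have zero mean and small $\|w\|_0$. By the implicit function theorem there is a unique small $\chi(w)\in\mathbb C^s$ with
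$$\langle\partial_\beta f(\psi+w_\alpha,w_\beta+\chi(w))\rangle=0.$$
The map $\chi$ is holomorphic and $\chi(0)=0$. Let $F(w)$ be the zero-mean part of $\partial f(\psi+w_\alpha,w_\beta+\chi(w))$. For some $\delta>0$, the maps $F,F',F''$ are bounded on $\|w\|_\xi\le2\delta$, uniformly in $0\le\xi\le\kappa$.

From now on $w=\tilde h$, where $h$ is the solution of Proposition 2(i). Then
$$D^2w+\varepsilon F(w)=0,\qquad h=w+(0,\chi(w)).\tag{2.2}$$
We take $\rho$ so large that $\|w\|_{2\kappa}\le\min(1,\delta/2)$.

**Lemma 2.** *Let $R_n=c\,\Omega(n)^{-2}$, with $c$ small. For $|\varepsilon|\le2R_n$ the truncated equation*
$$D^2w_n+\varepsilon\Pi_nF(w_n)=0\tag{2.3}$$
*has a unique zero-mean solution with $\|w_n\|_\kappa\le\delta/2$, holomorphic in $\varepsilon$. If also $\eta\in\mathcal D$, then $\|w-w_n\|_\kappa\le2\|(1-\Pi_n)w\|_\kappa$.*

*Proof.* The map $-\varepsilon D^{-2}\Pi_nF$ sends the ball of radius $\delta/2$ into itself, with Lipschitz constant at most $1/2$. It sends $w$ to $\Pi_nw$. ∎

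## 3. Borel summability

Let $\ell(\varepsilon,w)$ be a bounded holomorphic function of small $\varepsilon$ and of $\|w\|_\kappa<2\delta$, with values in a Banach space. Put $\Phi=\ell(\varepsilon,w)$, $\Phi_n=\ell(\varepsilon,w_n)$ and $\Phi_0=0$.

Set $t_n=n$ in general, and $t_n=n\log(n+1)$ if $f$ is a trigonometric polynomial in $\alpha$. We claim that, with $\theta_n=Ce^{-ct_n}$,
$$|\Phi-\Phi_n|\le\theta_n\quad(\eta\in\mathcal D,\ |\varepsilon|\le2R_n),\qquad |\Phi_{n+1}-\Phi_n|\le\theta_n\quad(|\varepsilon|\le R_{n+1}).\tag{3.1}$$

For general $f$, the first bound follows from Lemma 2 and $\|w\|_{2\kappa}\le1$. For a trigonometric polynomial, Appendix A1 gives the stronger estimate
$$\|h\|_{c\log(1/|\eta|)}\le1.\tag{3.2}$$
Since $1/|\eta|\ge c\,\Omega(n)\ge cn$, the first bound follows again.

The function $\Phi_{n+1}-\Phi_n$ is holomorphic and bounded on $|\varepsilon|\le2R_{n+1}$. On the right half of the boundary circle $\sqrt\varepsilon\in\mathcal D$, so there its norm is at most $2\theta_n$. That half has harmonic measure at least $1/6$ from any point of $|\varepsilon|\le R_{n+1}$. The two-constants theorem gives the second bound, after changing $C$ and $c$.

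Let $\Phi_n^{(k)}$ be the Taylor coefficients of $\Phi_n$ in $\varepsilon$. By Cauchy's estimates they converge as $n\to\infty$, and their limits $\Phi^{(k)}$ satisfy
$$|\Phi^{(k)}-\Phi_n^{(k)}|\le\sum_{m\ge n}\theta_mR_{m+1}^{-k}.\tag{3.3}$$

**Lemma 3.** *For $\eta\in\mathcal D$ and $K\ge1$,*
$$\Big|\Phi-\sum_{k<K}\Phi^{(k)}\varepsilon^k\Big|\le C^K|\varepsilon|^K\sum_{n\ge1}e^{-ct_n}\,\Omega(n)^{2K}.$$

*Proof.* Let $n$ be the largest integer with $|\varepsilon|\le R_n/2$, or $n=0$ if there is none. Put $q_m=|\varepsilon|/R_{m+1}$. Then $q_m\le1/2$ for $m<n$, and $q_m>1/2$ for $m\ge n$. The difference to be estimated consists of three parts:

- $\Phi-\Phi_n$, which is at most $\theta_n\le\theta_n(2q_n)^K$;
- for $m<n$, the Taylor remainder of order $K$ of $\Phi_{m+1}-\Phi_m$, which is at most $2\theta_mq_m^K$;
- for $m\ge n$, minus its Taylor polynomial, which is at most $\theta_m\sum_{k<K}q_m^k\le2\theta_m(2q_m)^K$.

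Adding these bounds proves the lemma. ∎

Take $\ell=w+(0,\chi(w))$. Lemma 3 gives an asymptotic expansion of $h$. It solves (1.1) formally, so it is the Lindstedt series.

If $\Omega(n)\le Ct_n^\sigma$, the sum in Lemma 3 is at most $C^K(2K)!^\sigma$. With $\sigma=\tau$ this is Proposition 2(ii). Under the hypotheses of the first sentences of Proposition 3(i) and (ii) we may take $\sigma=1$. This gives (1.2) at even orders. The odd orders follow because the series is even in $\eta$ and $|\eta|$ is bounded. Hence $h$ is Borel summable.

## 4. Divergence

We use polynomial dependence on $f$ to transfer bounds from real to complex perturbations, a method due to Ilyashenko and Pérez-Marco [PM]. We then choose complex perturbations for which the series has no cancellations.

After translating $\alpha$ we may take $\psi=0$. Let $b^1_k$ be the first component of $b_k$. By Lemma 1,
$$P_k(f)=(\det M)^{3k}\,b_k^1(0)$$
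is a continuous polynomial of degree at most $3k(s+1)$ on $\mathcal X_\xi$ and on its complexification.

Suppose that the Borel transform has positive radius of convergence on a non-meagre subset of $\mathcal X_\xi$, or on a non-null subset of $\mathcal P_N$. Then for some integer $L$ the closed set
$$\{f:\ |P_k(f)|\le(Lk)^{2k}\ \text{for all }k\}$$
contains a ball, or has positive measure, respectively.

A polynomial of degree $m$ bounded by $1$ on such a set is bounded by $C^m$ on any given bounded subset of the complexified space. For a ball with centre $f_*$, apply Chebyshev's inequality in each of $t_1,t_2$ on the planes $f_*+t_1f_1+t_2f_2$. For a set of positive measure, this is the Bernstein–Walsh inequality [Kl]. Hence, on bounded sets of complex $f$,
$$|P_k(f)|\le(Ck)^{2k}.\tag{4.1}$$

Let $S$ be a finite set of non-zero integer vectors lying in one closed orthant, and take
$$f=\sum_{l=1}^s\cos\beta_l+\sum_{\mu\in S}t_\mu e^{i(\mu\cdot\alpha+\beta_1)},\qquad t_\mu>0.$$
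Then $M$ is the identity and $b^l=0$ for $l\ge2$. In terms of $A=ia$ and $B=ib^1$, equation (1.1) reads
$$-D^2A=(-\varepsilon)\sum_\mu\mu\,t_\mu e^{i\mu\cdot\psi}e^{\mu\cdot A+B},\qquad -D^2B=(-\varepsilon)\Big(\sinh B+\sum_\mu t_\mu e^{i\mu\cdot\psi}e^{\mu\cdot A+B}\Big).$$

Let $A_{k,\nu}$ and $B_{k,\nu}$ be the coefficients of $(-\varepsilon)^ke^{i\nu\cdot\psi}$. By induction on $k$, only non-zero $\nu$ in the orthant occur, $A_{k,\nu}$ lies in the orthant, and $B_{k,\nu}\ge0$. Therefore $|P_k(f)|\ge B_{k,\nu}$. Keeping single terms in the recursion gives
$$x_\mu^2B_{1,\mu}=t_\mu,\qquad x_\nu^2B_{k+1,\nu}\ge B_{k,\nu},\qquad x_\nu^2B_{k+1,\nu}\ge t_\mu B_{k,\nu-\mu}.\tag{4.2}$$

*Analytic perturbations.* Take $S=\{\nu\}$ and $t_\nu=e^{-\xi|\nu|}$. These $f$ form a bounded set as $\nu$ varies. By (4.1) and (4.2),
$$e^{-\xi|\nu|}x_\nu^{-2k}\le(Ck)^{2k}.\tag{4.3}$$
The choice $k=|\nu|$ gives $|x_\nu|^{-1}\le C|\nu|$, that is, $\Omega(n)=O(n)$.

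*Trigonometric polynomials.* Given $\nu$ with $n=|\nu|\ge3$, let $S$ consist of the $r$ signed unit vectors of an orthant containing $\nu$, and let $t_\mu=1$. These $f$ lie in the complexification of $\mathcal P_1$.

Reach $\nu$ in $n$ unit steps. All the divisors met are at most $Cn$, so $B_{n,\nu}\ge(Cn)^{-2n}$. Then (4.1) and (4.2) give, for $l\ge0$,
$$(Cn)^{-2n}x_\nu^{-2l}\le B_{n+l,\nu}\le(C(n+l))^{2(n+l)}.\tag{4.4}$$
For $l=\lceil n\log n\rceil$ we have $(Cn(n+l))^n\le C^l$. Hence $|x_\nu|^{-1}\le Cl$, that is, $\Omega(n)=O(n\log n)$.

This completes the proof of Proposition 3(i) and (ii). For (iii), repeat the argument with $C^k$ in place of $(Ck)^{2k}$. Letting $k\to\infty$ in (4.3), or $l\to\infty$ in (4.4), gives $\sup_\nu|x_\nu|^{-1}<\infty$. This is false because $r\ge2$.

## 5. Quasianalyticity

Let $r\le3$, and let $\Phi\in\mathcal Q_\omega$ have zero Taylor series. We show that $\Phi=0$.

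Only finitely many perturbations enter $\Phi$. Collect their unknowns in one vector $w$, which solves an equation of the form (2.2). Then $\Phi=\ell(\varepsilon,w)$, with $\ell$ holomorphic and bounded for small $\varepsilon$ and $\|w\|_0<2\delta$. So Section 3 applies, with $t_n=n$. We may assume $|\Phi|\le1$ in $\mathcal D$.

The restriction on $r$ enters only through the following lemma, proved in Appendix A2.

**Lemma 4.** *There are $0<\gamma\le1/(4\tau)$ and a set $\mathcal Y$ of powers of $2$ with $\sum_{y\in\mathcal Y}1/\log y=\infty$, such that*
$$\sum_{0<|\nu|\le n}\log\big(1+(yx_\nu)^{-2}\big)\le Cn\Big(\frac ny+y^{-2\gamma}\Big)\qquad(y\in\mathcal Y,\ n\le y).$$

**5.1. Continuation of the truncated solutions.** The scheme is modelled on the multiscale Newton method of Craig, Wayne and Bourgain [Bo]. Fix a small $c_1>0$ and then a large $y\in\mathcal Y$. Put
$$R=y^{-2},\qquad \Delta=\{|\varepsilon|<R\},\qquad n_j=2^j\lceil y^{1/(2\tau)}\rceil,$$
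and let $J$ be the last index with $n_J\le c_1y$. Define
$$\sigma_j=(n_j/y)^{1/2}+y^{-\gamma},\qquad \lambda_j=\sigma_jn_j/10,\qquad \xi_0=\kappa,\qquad \xi_{j+1}=\xi_j-\sigma_j.$$
Then, with $C$ independent of $c_1$,
$$\sum_{j<J}\sigma_j\le Cc_1^{1/2},\qquad \lambda_j\ge y^{1/(4\tau)}/10.\tag{5.1}$$
In particular we may assume $\xi_J\ge\kappa/2$.

We construct domains $\Delta=U_0\supset U_1\supset\dots\supset U_J$ containing $0$, with the following properties. The function $w_{n_j}$ continues holomorphically to $U_j$ as a solution of (2.3), with $\|w_{n_j}\|_{\xi_j}\le3\delta/4$. Moreover,
$$\|w-w_{n_j}\|_{\xi_j}\le e^{-\kappa n_j/2}\qquad\text{if }\eta\in\mathcal D,\ \eta^2\in U_j.\tag{5.2}$$
For $j=0$ this follows from Lemma 2, because $R_{n_0}\ge c/y\ge R$.

Suppose $U_j$ has been constructed, and write $\Pi=\Pi_{n_{j+1}}$. On zero-mean trigonometric polynomials of degree at most $n_{j+1}$, define
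$$L_j=D^2+\varepsilon\Pi F'(w_{n_j}),\qquad d_j(\varepsilon)=\det(L_jD^{-2}).$$
The function $d_j$ is holomorphic in $U_j$, and $d_j(0)=1$.

Use the Fourier basis normalized in $\|\cdot\|_{\xi_{j+1}}$. A column of $L_jD^{-2}$ belonging to the mode $\nu$ has $\ell^1$ norm at most $1+CR/x_\nu^2$. By Hadamard's inequality and Lemma 4, $d_j$ and all cofactors are bounded by $e^{S_j}$, where
$$S_j=Cn_j\sigma_j^2=10C\sigma_j\lambda_j\le\lambda_j .$$

Let $U_{j+1}$ be the component containing $0$ of $\{\varepsilon\in U_j:|d_j(\varepsilon)|>e^{-\lambda_j}\}$. The dimension of the space and the norm of $D^{-2}$ on it are polynomial in $y$. So Cramer's rule and (5.1) give $\|L_j^{-1}\|\le e^{3\lambda_j}$ on $U_{j+1}$.

The equation for $v=w_{n_{j+1}}-w_{n_j}$ is
$$L_jv=-\varepsilon(\Pi-\Pi_{n_j})F(w_{n_j})-\varepsilon\Pi\big[F(w_{n_j}+v)-F(w_{n_j})-F'(w_{n_j})v\big].\tag{5.3}$$
In the norm $\|\cdot\|_{\xi_{j+1}}$, the first term on the right is at most $Ce^{-10\lambda_j}$. On the ball $\|v\|\le e^{-5\lambda_j}$ the second term obeys the same bound, and has Lipschitz constant $Ce^{-5\lambda_j}$. Thus (5.3), multiplied by $L_j^{-1}$, is a contraction on this ball.

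Its fixed point is holomorphic in $U_{j+1}$ and vanishes at $0$. By uniqueness near $0$, it continues $w_{n_{j+1}}-w_{n_j}$. The norm bound persists, since $\sum_je^{-5\lambda_j}<\delta/4$.

Finally, let $\eta\in\mathcal D$ and $\eta^2\in U_{j+1}$. By (5.2), $v'=\Pi w-w_{n_j}$ lies in the same ball. It solves (5.3) up to an error $\varepsilon\Pi[F(w)-F(\Pi w)]$, of norm at most $Ce^{-\kappa n_{j+1}}$. Hence $\|v'-v\|\le Ce^{3\lambda_j-\kappa n_{j+1}}$. Since $\lambda_j\le\kappa n_j/20$, this gives (5.2) for $j+1$.

**5.2. The holes are small.** Put $U=U_J$, and let $\mu$ be the harmonic measure of $U$ seen from $0$. Every point of $\partial U\cap\Delta$ belongs to one of the sets
$$Z_j=\{\varepsilon\in\partial U\cap U_j:\ |d_j(\varepsilon)|=e^{-\lambda_j}\},\qquad j<J.$$
Subharmonicity gives $0=\log|d_j(0)|\le S_j-\lambda_j\mu(Z_j)$. Therefore
$$\mu(\Delta)\le\sum_{j<J}S_j/\lambda_j\le Cc_1^{1/2}.\tag{5.4}$$

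Let $G$ be the Green function of $U$ with pole at $0$, extended by zero outside $U$. Let $G_\Delta$ be the Green function of $\Delta$. Outside a polar subset of $\Delta$ one has [Ra]
$$G(\varepsilon)=\log\frac R{|\varepsilon|}-\int G_\Delta(\varepsilon,z)\,\mu(dz),\qquad 0\le G_\Delta(\varepsilon,z)\le\log\frac{2R}{|\varepsilon-z|}.$$

Consider the arc $\varepsilon(t)=(2\rho+it)^{-2}$, for $2y\le t\le4y$. On it $|\varepsilon|\le R/4$ and $|\varepsilon(t)-\varepsilon(t')|\ge cR|t-t'|/y$. So the average over $t$ of $G_\Delta(\varepsilon(t),z)$ is bounded, uniformly in $z$ and $y$. By (5.4) and Markov's inequality, for small $c_1$ we have
$$G(\varepsilon(t))\ge\log4-\tfrac13>1\tag{5.5}$$
on a set of $t\in[2y,4y]$ of measure at least $y$. In particular $\varepsilon(t)\in U$ for these $t$.

**5.3. End of the proof.** Put $n=n_J\ge c_1y/2$ and $K=\lfloor c_2n/\log n\rfloor$, with $c_2$ small. Let $P$ be the Taylor polynomial of $\Phi_n$ of degree less than $K$.

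All the $\Phi^{(k)}$ vanish, and for $m\ge n$ and $k<K$ we have $R_{m+1}^{-k}\le(Cm)^{2\tau K}\le e^{Cc_2m}$. So (3.3) gives $|P|\le Ce^{-cn}$ on $\Delta$.

The function $\Phi_n-P$ is holomorphic and bounded in $U$, and vanishes to order $K$ at $0$. By Lindelöf's principle, $|\Phi_n-P|\le Ce^{-KG}$. Together with (5.2), this gives $|\Phi|\le Ce^{-K}$ at the points (5.5). Hence, for all large $y\in\mathcal Y$,
$$\int_{2y}^{4y}\log\Big|\Phi\Big(\frac1{2\rho+it}\Big)\Big|\,\frac{dt}{t^2}\le-\frac c{\log y}.$$

The sum over $y\in\mathcal Y$ is $-\infty$. But a bounded holomorphic function in a half-plane has a finite logarithmic integral along the boundary unless it vanishes identically [Ko]. Applied to $z\mapsto\Phi(1/z)$ in $\operatorname{Re}z\ge2\rho$, this gives $\Phi=0$. Proposition 4(i) is proved.

## 6. Concluding remarks

(1) For $r\le3$, inverting the Taylor map on $\mathcal Q_\omega$ defines a summation rule. It is linear and multiplicative, extends ordinary summation, and depends only on $\omega$. It assigns the correct value to every hyperbolic Lindstedt series with that rotation vector. The proof gives no explicit formula for it.

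(2) Proposition 4(i) holds for real and complex perturbations alike, but the counterexample for $r\ge4$ is complex. We have not decided whether a real one exists. The negative statements of Proposition 3 do concern real perturbations.

(3) The sign of $M$ plays no role in Section 4, so the divergence statements also hold for elliptic and mixed tori. We do not address the conjecture of [GG1] that elliptic tori are boundary values of hyperbolic ones.

(4) Uniqueness is proved among solutions that are small in a norm of finite regularity. Rougher quasi-periodic solutions are not excluded.

## Appendix A1. Construction and uniqueness of the torus

We use a Newton scheme in a frame adapted to the torus, as in [SZ] and [FLS], keeping track of the dependence on $\eta$. Throughout, $\rho$ is large, $\eta\in\mathcal D$ and $Q_\xi\le|\eta|^{-1/10}$. The constants do not depend on $\eta$ or $\xi$.

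**The linearized equation.** Let $u=(a,b)$ satisfy
$$\|u\|_{\xi,2\tau+3}\le|\eta|^{7/4}.\tag{A1.1}$$
Put $E=E(u)$ and $L=D^2+\varepsilon\,\partial^2f(\varphi)$, so that $LT=\partial E$. Define
$$W=-D^{-2}\big(\partial_\beta^2f(\psi,0)+M\big),\qquad V=\begin{pmatrix}-(1+\partial a)^{-\top}(\partial b)^\top\\ 1\end{pmatrix}(1+\varepsilon W).$$
Then $W$ is symmetric, $T^\top V=0$, and the square matrix $(T\ V)$ is $1+O(|\eta|^{7/4})$. Set
$$\mathsf G=T^\top T,\qquad \Gamma=(DT)^\top V,\qquad \mathsf J=T^\top DT-(DT)^\top T.$$

For matrix functions $P_1,P_2$ and a vector function $Z$,
$$P_1^\top L(P_2Z)=D(P_1^\top P_2\,DZ)+\big(P_1^\top DP_2-(DP_1)^\top P_2\big)DZ+(P_1^\top LP_2)Z.$$
Also $T^\top LV-(LT)^\top V=-2D\Gamma$. So for $v=TX+VY$,
$$\begin{aligned}T^\top Lv&=D(\mathsf G\,DX-2\Gamma Y)+\mathsf J\,DX+T^\top(\partial E)X+(\partial E)^\top VY,\\ V^\top Lv&=\mathcal NY+2\Gamma^\top DX+V^\top(\partial E)X,\end{aligned}\tag{A1.2}$$
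where $\mathcal NY=V^\top L(VY)$.

We have $D\mathsf J=T^\top\partial E-(\partial E)^\top T$. Moreover $\langle\mathsf J\rangle=0$, because $\mathsf J_{ij}=\partial_j(\partial_i\varphi\cdot D\varphi)-\partial_i(\partial_j\varphi\cdot D\varphi)$. Hence $\|\mathsf J\|_\xi\le C\|E\|_{\xi,\tau+1}$. Dropping the terms that contain $E$ or $\mathsf J$, the equation $Lv=g$ becomes
$$D(\mathsf G\,DX-2\Gamma Y)=T^\top g,\qquad \mathcal NY+2\Gamma^\top DX=V^\top g.\tag{A1.3}$$

**Lemma 5.** *If $\langle T^\top g\rangle=0$, then (A1.3) has a unique solution for which the $\alpha$-component of $TX+VY$ has zero mean. It satisfies $\|X\|_\xi+\|Y\|_\xi\le C|\eta|^{-3}\|g\|_{\xi,2\tau}$.*

*Proof.* Let $Z=D^{-1}T^\top g$, and define the bounded operator
$$\mathcal Gz=\mathsf G^{-1}\big(z-\langle\mathsf G^{-1}\rangle^{-1}\langle\mathsf G^{-1}z\rangle\big).$$
Since $\langle DX\rangle=0$, the system is equivalent to
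$$DX=\mathcal G(2\Gamma Y+Z),\qquad (\mathcal N+4\Gamma^\top\mathcal G\Gamma)Y=V^\top g-2\Gamma^\top\mathcal GZ.$$

We invert the second operator in the norm $\|\cdot\|_{\xi,\tau}$. Write $V=\binom01+V_1$. Then $V_1$ and its first two derivatives are $O(|\eta|^{7/4})$, and the lower block of $V_1$ is $\varepsilon W$. Consequently
$$\begin{aligned}V^\top V&=1+O(|\eta|^{7/4}),\\ V^\top DV-(DV)^\top V&=O(|\eta|^{7/2}),\\ V^\top LV&=\varepsilon D^2W+\varepsilon\,\partial_\beta^2f(\psi,0)+O(|\eta|^{7/2})=-\varepsilon M+O(|\eta|^{7/2}).\end{aligned}$$
The second line uses the symmetry of $W$. Also $\Gamma^\top\mathcal G\Gamma=O(|\eta|^{7/2})$.

Let $\mathcal N_0=D^2-\varepsilon M$, and let $\Lambda$ be the Fourier multiplier $|x_\nu|+|\eta|$. The estimates above give
$$\|\Lambda^{-1}(\mathcal N+4\Gamma^\top\mathcal G\Gamma-\mathcal N_0)\Lambda^{-1}\|\le C|\eta|^{3/2}.$$

For real $x$ and an eigenvalue $m$ of $M$,
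$$|x^2+m\eta^2|=|x+i\sqrt m\,\eta|\,|x-i\sqrt m\,\eta|\ge c(|x|+|\eta|)^2\,\frac{\operatorname{Re}\eta}{|\eta|}.$$
Since $\operatorname{Re}\eta\ge|\eta|^2$ in $\mathcal D$, we get $\|\Lambda\mathcal N_0^{-1}\Lambda\|\le C/|\eta|$. A Neumann series now inverts $\mathcal N+4\Gamma^\top\mathcal G\Gamma$, with inverse of norm at most $C|\eta|^{-3}$.

This determines $Y$ and $DX$, and hence $\tilde X$ with a further loss of $\tau$ derivatives. The normalization determines $\langle X\rangle$. ∎

**Existence.** Start from $u_0=\sum_{k\le4}h_k\varepsilon^k$. By Lemma 1, $E(u_0)$ is holomorphic and bounded on $|\varepsilon|\le cQ_\xi^{-3}$, and vanishes to order $5$ at $0$. Therefore
$$\|u_0\|_{\xi,2\tau+3}\le C|\varepsilon|Q_\xi^2\le C|\eta|^{9/5},\qquad \|E(u_0)\|_\xi\le C(|\varepsilon|Q_\xi^3)^5\le C|\eta|^{17/2}.$$

Put $u_{j+1}=u_j+v_j$, where $v_j$ is given by Lemma 5 at $u_j$ with $g=-E(u_j)$. This $g$ is allowed by (2.1). Let $\xi_j=\xi-\kappa(1-2^{-j})$ and $e_j=\|E(u_j)\|_{\xi_j}$. By Lemma 5, (A1.2) and Taylor's formula,
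$$\|v_j\|_{\xi_{j+1},2\tau+3}\le C^{j+1}|\eta|^{-3}e_j,\qquad e_{j+1}\le C^{j+1}|\eta|^{-6}e_j^2 .$$

The numbers $\hat e_j=C^{j+2}|\eta|^{-6}e_j$ thus satisfy $\hat e_{j+1}\le\hat e_j^2$, and $\hat e_0=O(|\eta|^{5/2})$. So (A1.1) persists, and $u_j$ converges to a solution $h$ of (1.1) with $\|h-u_0\|_{\xi-\kappa}\le|\eta|^5$. The iterates do not depend on $\xi$, and they are holomorphic in $\eta$.

The choice $\xi=3\kappa$ gives holomorphy of $h$ and $\|h\|_{2\kappa}\le C|\eta|^2$. If $f_\nu=0$ for $|\nu|>N$, then $Q_\xi\le Ce^{N\xi}$. We may then also choose $\xi=(20N)^{-1}\log(1/|\eta|)$, which gives (3.2).

**Uniqueness.** Let $h'$ solve (1.1), with $\|h'\|_{0,4\tau}\le\delta_0$ and $\delta_0$ small. The equation gives $\|\tilde h'\|_{0,2\tau}\le C|\varepsilon|$ and $\langle b'\rangle=\chi(\tilde h')=O(\varepsilon)$. So $v=h'-h$ satisfies $\|v\|_{0,2\tau}\le C|\eta|^2$.

Taylor's formula at $h$ gives $Lv=g$, with
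$$\|g\|_{0,2\tau}\le C|\varepsilon|\,\|v\|_{0,2\tau}\|v\|_0\le C|\eta|^4\|v\|_0 .$$
At $u=h$ we have $E=0$ and $\mathsf J=0$, so $Lv=g$ is exactly (A1.3). Lemma 5 with $\xi=0$ gives $\|v\|_0\le C|\eta|\,\|v\|_0$. Hence $v=0$.

## Appendix A2. Counting small divisors

We prove Lemma 4. If $r=2$, append a third component such that the resulting vector is Diophantine; almost every choice works. This only increases the sum. So let $r=3$, and put $\zeta=1/(\tau+2)$.

**Good scales.** We claim that there are arbitrarily large $X$ such that
$$|q\times\omega|>X^{\zeta-1}\qquad\text{for all }q\in\mathbb Z^3,\ 0<|q|\le X.\tag{A2.1}$$
The argument is Jarník's [Ja]. If the claim fails, then for every large $X=2^l$ some primitive $q_l$ violates (A2.1). No non-zero integer vector is parallel to $\omega$, so $\nu=q_l\times q_{l+1}\ne0$ for infinitely many $l$.

Decomposing $q_l$ and $q_{l+1}$ along $\omega$ and $\omega^\perp$ gives $|\nu|\le CX^\zeta$ and $|x_\nu|\le CX^{2\zeta-2}$. For large $X$ this contradicts the Diophantine condition, since $\zeta\tau<2-2\zeta$.

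**The count.** Fix such an $X$. Let $P(n,t)$ be the number of $\nu\ne0$ with $|\nu|\le n$ and $|x_\nu|\le t$, and let $k$ be the dimension of their span.

If $k=1$, they are multiples of a vector of length at least $ct^{-1/\tau}$. So $P\le Cnt^{1/\tau}$.

If $k\ge2$, choose $\nu_1,\dots,\nu_k$ among them spanning the largest $k$-volume. All the points then have coordinates in $[-1,1]$ in this basis. Thus $P\le3^km$, where $m$ is the index of $\sum_i\mathbb Z\nu_i$ in the lattice of all integer points of the span.

- If $k=3$, then $m=|\det(\nu_1,\nu_2,\nu_3)|\le Cn^2t$.
- If $k=2$, then $\nu_1\times\nu_2=mq$ with $q$ an integer vector. So $m|q|\le Cn^2$, and $m|q\times\omega|=|x_{\nu_1}\nu_2-x_{\nu_2}\nu_1|\le2nt$. By (A2.1), either $m\le Cn^2/X$ or $m\le2ntX^{1-\zeta}$.

In all cases,
$$P(n,t)\le Cn\big(nt+t^{1/\tau}+n/X+tX^{1-\zeta}\big).$$

**The sum.** For $n\le y$, the sum in Lemma 4 equals
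$$\int_{cn^{-\tau}}^\infty\frac{2P(n,t)\,dt}{t(1+y^2t^2)}\le Cn\Big(\frac ny+y^{-1/\tau}+\frac{n\log y}X+\frac{X^{1-\zeta}}y\Big).$$
If $X^{1-2\zeta/3}\le y\le X^{1-\zeta/3}$, the last three terms in the bracket are $O(y^{-\zeta/4})$.

Take $\gamma=\zeta/8$, and let $\mathcal Y$ consist of the powers of $2$ in these intervals, as $X$ varies. Each interval with $X$ large contributes at least a fixed positive amount to $\sum1/\log y$. Infinitely many of the intervals are disjoint, so the sum diverges.

## Appendix A3. Four or more frequencies

We prove Proposition 4(ii), using only the first four components of $\omega$. For almost every $\omega$ they form a vector $\omega'$ with Diophantine exponent $3.05$.

**Choice of the modes.** The convex body
$$\mathcal C_j=\{\nu\in\mathbb R^4:\ |\nu|\le j,\ |\omega'\cdot\nu|\le j^{-11/4}\}$$
has volume at least $cj^{1/4}$. By the Diophantine condition, its first minimum with respect to $\mathbb Z^4$ is at least $cj^{-2/27}$. By Minkowski's second theorem, its fourth minimum is at most $Cj^{-1/4+2/9}$, which tends to $0$.

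So for large $j$ every translate of $\mathcal C_j$ contains an integer point. Thus, for $j\ge j_1$, there are $\nu_j$ with
$$|\nu_j|\le2j,\qquad x_j:=\omega\cdot\nu_j=j^{-3/2}+O(j^{-11/4}).$$
All indices below are at least $j_1$. We take $j_1$ large, so that the $x_j$ are positive and strictly decreasing.

**A flat sum of simple fractions.** The use of reciprocals of canonical products for this purpose is classical. Put
$$g_j=\prod_{k\ne j}\big(1-x_k^2/x_j^2\big)^{-1}.$$
Replacing $x_k^2/x_j^2$ by $(j/k)^3$ changes the logarithm of the modulus of a factor by $O(\min(j,k)^{-1/4})$ if $k\le2j$, and by $O(j^{-5/4}(j/k)^3)$ if $k>2j$. The total change is $o(j)$. Passing to the limit in the Riemann sum,
$$\frac1j\log|g_j|\ \longrightarrow\ -\int_0^\infty\log|1-t^{-3}|\,dt=-\frac\pi{\sqrt3}.$$
Hence $g(\alpha)=\sum_jg_j\cos(\nu_j\cdot\alpha)$ is analytic.

For $\varepsilon>0$ we have
$$\sum_jg_j\,\frac\varepsilon{\varepsilon+x_j^2}=\prod_j\frac\varepsilon{\varepsilon+x_j^2}.\tag{A3.1}$$
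Indeed, for a finite product this is the partial fraction expansion in $1/\varepsilon$. Its $j$-th coefficient increases in modulus to $|g_j|$ as factors are added, so dominated convergence applies.

**The perturbation.** Take
$$f=-\tfrac12(\beta_1^2+\beta_2^2)+(\beta_1+i\beta_2)\,g(\alpha),$$
and put
$$a=0,\qquad b=(\phi,i\phi),\qquad \phi=\sum_jg_j\,\frac\varepsilon{\varepsilon+x_j^2}\cos(\nu_j\cdot\psi).$$
Since $b^1+ib^2=0$, the equation for $a$ holds. The equations for $b$ reduce to $D^2\phi-\varepsilon\phi+\varepsilon g=0$, which also holds. This solution is $O(\varepsilon)$ in an analytic norm, so for small $\eta>0$ it is the solution of Proposition 2.

Therefore $b^1(0,\eta)$ equals the product in (A3.1). It is positive because $\sum_jx_j^2<\infty$. Keeping only $K$ of its factors shows that it is $O(\varepsilon^K)$ for every $K$. So its Taylor series vanishes.
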